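# Five vectors in three coordinates: a short proof that the Hambleton–Teichner manifold is not smoothable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl, Hambleton, Melvin and Teichner proved that the $n$-fold cyclic cover of the Hambleton–Teichner 4-manifold has an odd, positive definite intersection form, which is standard exactly when $n\le 2$. By Donaldson's theorem, none of these covers is smoothable. We prove the full statement about the forms with one $4\times4$ matrix identity and one use of the pigeonhole principle. The same argument decides which covers have standard form throughout the larger family considered by those authors.

## 1. Introduction

Let $\Lambda=\mathbb Z[x,x^{-1}]$, with involution $\bar x=x^{-1}$. Put $t=x+x^{-1}$ and

$$
L=\begin{pmatrix}
1+t+t^2&t+t^2&1+t&t\\
t+t^2&1+t+t^2&t&1+t\\
1+t&t&2&0\\
t&1+t&0&2
\end{pmatrix}.
$$

This matrix is due to Quebbemann [Q]. Hambleton and Teichner [HT] showed that the hermitian form it defines is not extended from the integers, that is, $L$ is not congruent over $\Lambda$ to an integer matrix. By Freedman and Quinn [FQ], $L$ is the equivariant intersection form of a closed oriented topological 4-manifold $M_L$ with fundamental group $\mathbb Z$ and trivial Kirby–Siebenmann invariant.

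An integral form is *standard* if it has an orthonormal $\mathbb Z$-basis, and *odd* if some vector has odd square. For $M=M_L$, the following is the main theorem of Friedl, Hambleton, Melvin and Teichner [FHMT, Theorem 1.2].

**Theorem 1.** *Let $M$ be a closed oriented topological 4-manifold with $\pi_1M=\mathbb Z$ and equivariant intersection form $L$, and let $M_n$ be its connected $n$-fold cover. For every $n\ge1$, the intersection form $L_n$ on $H_2(M_n)$ is positive definite, odd and of rank $4n$. It is standard for $n=1,2$ and is not standard for $n\ge3$. No $M_n$ admits a smooth structure.*

Like the earlier proofs, ours deduces the last sentence from the following theorem, and uses it nowhere else.

**Donaldson's theorem** [D]. *If the intersection form of a closed oriented smooth 4-manifold, with any fundamental group, is positive definite, then it is standard.*

### Previous proofs

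The simplest earlier proof of Theorem 1 that I know is the original one [FHMT, §2]. Its main step constructs a characteristic vector of square $4n-8$, which a standard lattice of rank $4n$ cannot contain.

Kawauchi later gave two other approaches.

- His topological splitting theorem for smooth definite 4-manifolds with fundamental group $\mathbb Z$ [K1], together with [HT], implies that $M_L$ is not smoothable. This route is more general and considerably longer. It also applies Donaldson's theorem to finite covers.
- In [K2, Corollary 1.6] he shows that $L_n$ is even indecomposable for $n\ge3$. He treats $n\ge5$ by analysing minimal elements and refers to [FHMT] for $n=3,4$. He also recovers the theorem of [HT] by observing that $1+t+t^2$ is not a sum of elements $p\bar p$ with $p\in\Lambda$.

### What is new

The contribution is the proof in §2. It uses no lemma from these papers, and it removes the auxiliary tools of the original proof.

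| Assertion | Proof in [FHMT, §2] | Proof here |
|---|---|---|
| Not standard for $n\ge3$ | A lower bound for characteristic vectors, then the construction, verification and shortening of such a vector | Pigeonhole on six of the given basis vectors |
| Positive definite | Multiplicativity of the signature and Euler characteristic in finite covers of topological manifolds | An identity $L=A^{\mathsf T}A$ |
| Standard for $n=1,2$ | Classification of definite unimodular lattices of ranks 4 and 8 | The same identity |
| Odd | The class $w_2$ of the universal cover | Immediate from the other steps |

Section 3 is not needed for Theorem 1. It uses the same argument to replace a sufficient condition of [FHMT, §5] by a necessary and sufficient one, and it corrects a side remark of [FHMT] about the double cover.

The ingredients have precedents. Comparing supports of short vectors in $\mathbb Z^N$ is a familiar way to apply Donaldson's theorem, as in [L]. The fact that two orthogonal vectors of square 2 either have disjoint supports or agree mod 2 is used, for example, in [AMP, Lemma 4.7]. Our matrix identity is a variant of the diagonalization of $L$ to $\operatorname{diag}(\frac12,\frac12,2,2)$ in [FHMT, Lemma 5.2], which follows [Q]. The advantage of the variant is that it becomes integral when $t/2$ does. Finally, the numbers 5 and 3 below also occur in [FHMT], in the computation of the square of their characteristic vector.

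## 2. Proof of Theorem 1

### Step 1. The matrix of $L_n$

Let $\widetilde M$ be the universal cover of $M$. The hypothesis says that $H_2(\widetilde M)=\pi_2M$ has a $\Lambda$-basis $e_1,\dots,e_4$ in which the intersection number $e_i\cdot x^ke_j$ is the coefficient of $x^k$ in $L_{ij}$.

The covering $p:\widetilde M\to M_n$ has deck group generated by $x^n$, so there is an exact sequence of singular chain complexes

$$
0\to C_*(\widetilde M)\xrightarrow{\,x^n-1\,}C_*(\widetilde M)\xrightarrow{\,p_*\,} C_*(M_n)\to0 .
$$

Since $H_1(\widetilde M)=0$, this gives $H_2(M_n)=H_2(\widetilde M)/(x^n-1)$. Hence $H_2(M_n)$ has rank $4n$, with $\mathbb Z$-basis $x^ke_i$ for $k\in\mathbb Z/n$ and $1\le i\le4$.

The full preimage of a projected cycle $p_*v$ is the sum of the translates $x^{mn}v$, so $p_*u\cdot p_*v=\sum_m u\cdot x^{mn}v$. Therefore, in $H_2(M_n)$,

$$
x^ke_i\cdot x^le_j=\text{the coefficient of }x^{l-k}\text{ in }L_{ij}\bmod (x^n-1). \tag{1}
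$$

In other words, the matrix of $L_n$ is obtained from $L$ by replacing $x$ with the $n\times n$ cyclic permutation matrix $X$.

### Step 2. For $n\ge3$, the form is odd and not standard

The first row of $L$ contains

$$
L_{11}=3+x+x^{-1}+x^2+x^{-2},\qquad L_{13}=1+x+x^{-1},\qquad L_{14}=x+x^{-1}.
$$

Let $n\ge3$. By (1) we have $e_1\cdot e_1=3$, so the form is odd. Also $e_1$ has product 1 with each of the five distinct basis vectors

$$
e_3,\quad xe_3,\quad x^{-1}e_3,\quad xe_4,\quad x^{-1}e_4 .
$$

The lower right block of $L$ shows that these five have square 2 and are pairwise orthogonal.

Suppose there is an orthonormal basis, and take coordinates in it. Then $e_1$ has exactly three nonzero coordinates. Each of the five vectors has exactly two, both equal to $\pm1$, and at least one of them is in a position where $e_1$ is nonzero.

There are five vectors and three positions, so two of the vectors, $r$ and $r'$, are nonzero in a common position. Since $r\cdot r'=0$, their other nonzero positions coincide too. Thus $r-r'$ is divisible by 2. This is impossible, because $r$ and $r'$ are distinct members of the $\mathbb Z$-basis of Step 1.

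### Step 3. The form is positive definite, and is standard for $n\le2$

Put $s=t/2$. Then

$$
L=A^{\mathsf T}A,\qquad\text{where}\quad
A=A(s)=\begin{pmatrix}
1+s&s&1&0\\
s&1+s&0&1\\
s&s&1&0\\
s&s&0&1
\end{pmatrix}. \tag{2}
$$

Indeed, the products of the first column with the four columns are $1+2s+4s^2$, $2s+4s^2$, $1+2s$ and $2s$. The second column is symmetric to the first, and the last two columns are orthogonal of square 2.

Replace $s$ with the real symmetric matrix $S=\frac12(X+X^{-1})$. By Step 1, this turns (2) into $L_n=A_n^{\mathsf T}A_n$, where $A_n=A(S)$. Subtracting block rows 3 and 4 from block rows 1 and 2 makes $A_n$ lower triangular with ones on the diagonal. So $\det A_n=1$, and $L_n$ is positive definite.

If $n\le2$, then $X^{-1}=X$, so $S=X$ is an integer matrix. Hence $A_n\in SL_{4n}(\mathbb Z)$, and $L_n$ is standard and in particular odd.

### Step 4. No cover is smoothable

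A smooth structure on $M_n$ would lift to $M_{3n}$. The form of $M_{3n}$ is positive definite and not standard, contradicting Donaldson's theorem. ∎

## 3. The whole family

For $a\in\Lambda$ with $\bar a=a$, let $L(a)$ be the matrix $L$ with $a$ in place of $t$. Let $L_n(a)$ be the integer matrix obtained from it by the substitution $x\mapsto X$. By the argument of Step 1, this is the form of the $n$-fold cover of any closed oriented 4-manifold with fundamental group $\mathbb Z$ and form $L(a)$.

The substitution factors through $\Lambda_n=\Lambda/(x^n-1)$ and takes conjugate transposes to transposes. It therefore takes congruences over $\Lambda$ or $\Lambda_n$ to congruences over $\mathbb Z$.

Lemma 5.3 of [FHMT] shows that $L_n(a)$ is not standard when $n$ is large and the coefficients of $a$ satisfy a certain quadratic inequality. The exact condition is one of parity.

**Theorem 2.** *The form $L_n(a)$ is positive definite and unimodular. It is standard if and only if the image of $a$ in $\Lambda_n/2\Lambda_n$ is $0$ or $1$.*

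*Proof.* The first assertion follows from (2) with $s=a/2$, as in Step 3.

The last two columns of $A(s)$ sum to $(1,1,1,1)^{\mathsf T}$. Adding $c$ times this sum to each of the first two columns turns $A(s)$ into $A(s+c)$. Hence, over either $\Lambda$ or $\Lambda_n$,

$$
L(a+2c)\ \text{is congruent to}\ L(a)\qquad\text{whenever }\bar c=c. \tag{3}
$$

Working in $\Lambda_n$, we may therefore assume that the constant coefficient $a_0$ of $a$ is $0$ or $-1$, and that every other coefficient is $0$ or $1$. Let $k$ be the number of coefficients equal to 1. We must show that $L_n(a)$ is standard exactly when $k=0$.

If $k=0$, then $a$ is $0$ or $-1$. The form $L(0)$ is standard by (2), and $L(-1)$ is the matrix of the same form in the basis $e_1,e_2,-e_4,-e_3$. So $L_n(a)$ is standard.

Suppose $k>0$. Since $\bar a=a$, the constant coefficient of $a^2$ is the sum of the squares of the coefficients of $a$. Thus

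$$
e_1\cdot e_1=1+a_0+a_0^2+k=k+1 .
$$

The entries $1+a$ and $a$ have $2k+1$ nonzero coefficients between them. So $e_1$ has nonzero product with $2k+1$ of the basis vectors $x^je_3$, $x^je_4$, which are pairwise orthogonal of square 2. In an orthonormal basis, $e_1$ would have at most $k+1$ nonzero coordinates. As $2k+1>k+1$, the pigeonhole argument of Step 2 gives a contradiction. ∎

**Corollary 3.**

1. *If $a\in\mathbb Z+2\Lambda$, then $L(a)$ is congruent over $\Lambda$ to the identity matrix, which is the form of the smooth manifold $(S^1\times S^3)\,\#\,4\mathbb{CP}^2$.*
2. *Otherwise $L(a)$ is not extended from the integers, and no closed oriented 4-manifold with fundamental group $\mathbb Z$ and form $L(a)$ is smoothable.*
3. *The forms $L(x^m+x^{-m})$, for $m\ge1$, are pairwise non-isomorphic.*

*Proof.* For part 1, the congruence (3) reduces us to $a=0$ or $a=-1$, which were treated above.

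In part 2, $a$ has an odd coefficient at a nonzero exponent. Choose $n$ so large that the exponents occurring in $a$, together with $0$, remain distinct mod $n$. Then $L_n(a)$ is positive definite and not standard, so Donaldson's theorem rules out a smooth structure. Now suppose $L(a)$ were congruent to an integer matrix $Q$. Setting $x=1$ gives $Q\cong L_1(a)$, which is standard by Theorem 2. Then $L_n(a)\cong Q^{\oplus n}$ would be standard, a contradiction.

For part 3, Theorem 2 shows that $L_n(x^m+x^{-m})$ is standard exactly when $n$ divides $2m$. So the isomorphism class of the form determines $m$. ∎

Corollary 3 contains the non-extension theorem of [HT]. It also contains the infinite family of [FHMT, Theorems 1.5 and 5.1], where the forms are distinguished along the subsequence $m=1,5,21,\dots$.

**Remark.** The introduction of [FHMT] (arXiv version) states in passing that the form $L$ over $\Lambda_n$ is not extended from the integers for any $n>1$. For $n\ge3$ this follows from Theorem 1, but it fails for $n=2$. In $\Lambda_2$ we have $t=2x$ and $\bar x=x$, so (2) with $s=x$ is a congruence over $\Lambda_2$ between $L$ and the identity matrix. The theorems of [FHMT] do not depend on that remark.
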